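\documentclass[12pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmod}{\text{-}\mathrm{mod}}

\begin{document}

\title[Tilting Completion and Repeated Dimension Vectors]
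{Tilting Completion and Pretilting Modules with Repeated Dimension Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16D90; Secondary 16E35, 16E45, 16G10}
\keywords{pretilting module, tilting completion, directed algebra,
dg module, Nakayama functor}

\begin{abstract}
Chang and Tang deduced from Krah's phantom on a rational surface that a
faithful full-rank pretilting module over a connected quasi-hereditary
algebra need not have a tilting completion. We give a short algebraic
proof, which needs no phantom and whose only matrix calculation is done by
inspection. Our pretilting module has two non-isomorphic indecomposable
summands with the same dimension vector, and this alone rules out a
completion. The construction also gives a faithful almost-tilting module
with no completion, and shows that the number of summands of a pretilting
module is not bounded by any function of the number of simple modules.
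\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tilting modules originate in the work of Brenner and Butler \cite{BB} and of
Happel and Ringel \cite{HR}, where they have projective dimension at most one
and serve to compare two module categories. Miyashita \cite{Miyashita} and
Happel \cite{Happel} allowed any finite projective dimension, and that is the
setting of this paper.

Algebras and modules are finite-dimensional over a field $k$, and modules are
left modules. We write $n(B)$ for the number of simple $B$-modules and $|X|$
for the number of indecomposable summands of a module $X$, both counted up to
isomorphism. Consider three conditions on a $B$-module $T$:
\begin{enumerate}[label=\textnormal{(T\arabic*)},leftmargin=3em]
  \item $\pd_BT<\infty$;
  \item $\Ext^r_B(T,T)=0$ for all $r>0$;
  \item the regular module $B$ has a finite coresolution by modules in
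  $\add(T)$.
\end{enumerate}
The module $T$ is \emph{pretilting} if it satisfies the first two, and
\emph{tilting} if it satisfies all three. A \emph{tilting completion} of $M$
is a tilting module having $M$ as a direct summand. Tilting modules satisfy
$|T|=n(B)$ \cite[Theorem~1.19]{Miyashita}. Accordingly, a basic pretilting
module $M$ has \emph{full rank} if $|M|=n(B)$, and is \emph{almost-tilting} if
$|M|=n(B)-1$.

\begin{problem}[The full-rank completion question]
Does every pretilting module of full rank have a tilting completion?
\end{problem}

Completions exist, whatever the rank, in projective dimension at most one by
Bongartz \cite{Bongartz}, and over representation-finite algebras by Rickard
and Schofield \cite{RS}. The latter authors also found an indecomposable
pretilting module with no completion, over an algebra with three simple
modules. The full-rank question was answered only recently, by Chang and Tang.

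\begin{theorem}[{\cite[Theorem~1.1]{CT}}]
\label{thm:main}
Some finite-dimensional basic connected quasi-hereditary $\C$-algebra $B$ has
a faithful basic pretilting module $M$ with $|M|=n(B)$ and with no tilting
completion.
\end{theorem}

Their proof rests on Krah's exceptional sequence of maximal length on a
blow-up of $\mathbb P^2$ in ten points, whose orthogonal complement is a
nonzero category, a phantom \cite{Krah}. A tilting bundle of Hille and Perling
\cite{HP} and an observation of Kalck \cite{Kalck} turn this sequence into a
presilting complex, which Chang and Tang convert into a module. Liu and Shen
\cite{LS} have since found a non-full exceptional triple over a
$25$-dimensional algebra with three simple modules, and it can take the place
of Krah's sequence. This exchanges geometry for computation: the triple is
given by explicit matrices, its exceptionality is checked through ranks of
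matrices of size up to $28\times48$, and its orthogonal complement is analysed
by Hochschild cohomology.

On both routes one must find an exceptional sequence whose classes form a
basis of the Grothendieck group, and then show that it nevertheless fails to
generate. Theorem~\ref{thm:main} asks for less than this. We construct a
pretilting module whose failure to generate is already visible in the
Grothendieck group. Below, a \emph{directed} algebra is a bound quiver algebra
whose quiver has no oriented cycles; such an algebra is basic and
quasi-hereditary.

\begin{theorem}
\label{thm:family}
Let $m\geq2$, and let $k$ be a field with at least $m$ elements. There are a
connected directed $k$-algebra $B$, a faithful projective $B$-module $Q$ with
$|Q|=n(B)-6$, and indecomposable $B$-modules $Z_1,\ldots,Z_m$, all with the
same dimension vector, such that
\[
  Q\oplus Z_1\oplus\cdots\oplus Z_m
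\]
is basic and pretilting. The module $Z_1\oplus Z_2$ has no tilting completion.
One can take $n(B)=174$ for every $m$.
\end{theorem}

Theorem~\ref{thm:main} is the case $k=\C$, $m=6$. Other values of $m$ give
the following.

\begin{corollary}
\label{cor:ranks}
Let $k$ be infinite. Each of the following exists over a suitable connected
directed $k$-algebra with $174$ simple modules:
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2.5em]
  \item a faithful almost-tilting module with no tilting completion;
  \item a nonfaithful full-rank pretilting module with no tilting completion;
  \item a pretilting module $M$ with $|M|$ larger than any prescribed number.
\end{enumerate}
\end{corollary}

Part (1) strengthens \cite[Theorem~1.3]{CT}, where the module is not faithful,
and part (2) recovers \cite[Theorem~1.2]{CT}. We know of no earlier example of
a pretilting module with $|M|>n(B)$.

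The construction begins with $m$ three-term complexes $X_i$ over an algebra
$A$ with three simple modules. They have the same terms, and their only
extensions of positive degree lie in degree two, between distinct complexes.
Tensoring the $X_i$ with distinct Kronecker modules of dimension vector
$(1,1)$ removes these extensions, but gives each object a self-extension. We
remove the self-extensions by one mapping cone, formed with the Nakayama
functor. Duality turns degree $2$ into degree $-2$, so this last step creates
nothing in positive degrees. The proof thus runs as follows:
\[
  \begin{array}{c}
    m\text{ complexes,}\\ 3\text{ vertices}
  \end{array}
  \ \longmapsto\
  \begin{array}{c}
    \text{presilting dg module with}\\ m\text{ summands, }6\text{ vertices}
  \end{array}
  \ \longmapsto\
  \begin{array}{c}
    \text{pretilting module,}\\ |M|=n(B)-6+m.
  \end{array}
\]

Several ideas are borrowed. The second arrow is the method of Chang and Tang
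\cite[Sections~2 and~3]{CT}: view complexes as modules and add the
contractible projectives. We prove from scratch a dg version of it. For $m=2$,
the algebra $A$ is that of Bondal's quiver, whose unexpected exceptional
objects appear in \cite{Kuznetsov} and also motivated \cite{LS}. Gluing along
a dg bimodule is a standard operation; see \cite[Section~4]{KL}. Efimov's work
\cite{Efimov} suggested looking for many objects of one class in a directed
category with few vertices, although none of its results is used. The new step
is the choice of the gluing bimodule in Lemma~\ref{lem:bimodule}. Apart from
textbook homological algebra, we quote only the fact that the summands of a
tilting module give a basis of the Grothendieck group.

Sections~\ref{sec:dg} and~\ref{sec:transfer} pass from dg modules to ordinary
modules. Section~\ref{sec:example} contains the construction and the proofs of
Theorems~\ref{thm:family} and~\ref{thm:main}.
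Corollary~\ref{cor:ranks} is deduced in Section~\ref{sec:consequences}.

\section{Dg modules as modules and the comparison of extensions}
\label{sec:dg}

Complexes, dg algebras and dg modules are graded cohomologically and have
finite total dimension. We write $\Hom^\bullet$ for Hom complexes. A
\emph{morphism} of dg modules is a $0$-cocycle of the Hom complex. The words
``isomorphic'' and ``indecomposable'' refer to these morphisms, and not to
their homotopy classes. A dg module is \emph{graded-projective} if its
underlying graded module is projective.

Call a dg algebra $\Lambda$ \emph{directed with $n$ vertices} if its identity
is a sum of orthogonal idempotent $0$-cocycles $\eps_1,\ldots,\eps_n$ with
\[
  \dim_k\eps_v\Lambda\eps_v=1,
  \qquad
  \eps_u\Lambda\eps_v=0\quad(u>v).
\]
It is \emph{connected} if the graph joining $u$ to $v$ whenever
$\eps_u\Lambda\eps_v\neq0$ is connected. For an ordinary algebra $B$ these are
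the usual notions. In that case $B\eps_nB=B\eps_n$ is a heredity ideal with
directed quotient. By induction $B$ is quasi-hereditary, and in particular it
has finite global dimension.

Fix a directed dg algebra $\Lambda$ with $n$ vertices and an integer $c\geq1$
such that $\Lambda$ lies in degrees $[-c,c]$. Put $N_v=(n+1-v)c$, and let
$\cC$ be the abelian category of dg $\Lambda$-modules $Y$ such that
\[
  \eps_vY^p=0\qquad\text{whenever }|p|>N_v.
\]
For $-N_v\leq p<N_v$, let $K_{v,p}$ be the complex $k\xrightarrow{1}k$ in
degrees $p$ and $p+1$. For $p=N_v$, let $K_{v,p}$ be $k$ in degree $p$. Set
\[
  F_{v,p}=\Lambda\eps_v\otimes_kK_{v,p},
  \qquad
  F=\bigoplus_{v=1}^n\ \bigoplus_{|p|\leq N_v}F_{v,p}.
\]
These dg modules belong to $\cC$, because $\Lambda$ is directed and
$N_u\geq N_v+c$ for $u<v$. Let $B=\End_\cC(F)^{\mathrm{op}}$.

\begin{lemma}
\label{lem:equivalence}
The functor $\Hom_\cC(F,-)$ is an equivalence $\cC\simeq B\lmod$. The algebra
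$B$ is directed, with indecomposable projectives $F_{v,p}$, so that
$n(B)=cn(n+1)+n$. It is connected if $\Lambda$ is. The dimension vector of
$Y\in\cC$ as a $B$-module is $(\dim_k\eps_vY^p)_{v,p}$.
\end{lemma}

\begin{proof}
A morphism $F_{v,p}\to Y$ is the same as a chain map $K_{v,p}\to\eps_vY$.
For $Y\in\cC$ every element of $\eps_vY^{N_v}$ is a cocycle, so in all cases
\begin{equation}
\label{eq:represent}
  \Hom_\cC(F_{v,p},Y)\cong\eps_vY^p.
\end{equation}
Hence $F$ is a projective generator of $\cC$, which gives the equivalence.

By \eqref{eq:represent} we have $\End_\cC(F_{v,p})=k$, and a nonzero morphism
$F_{u,q}\to F_{v,p}$ with $(u,q)\neq(v,p)$ requires $u<v$ or $(u,q)=(v,p+1)$.
Thus $B$ is directed, and \eqref{eq:represent} computes dimension vectors.
There is a nonzero morphism $F_{v,p+1}\to F_{v,p}$ for each $p<N_v$. If
$\eps_u\Lambda\eps_v\neq0$, there is also a nonzero morphism
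$F_{u,q}\to F_{v,0}$ for some $q$. This proves the assertion on connectedness.
\end{proof}

From now on we treat objects of $\cC$ as $B$-modules.

\begin{proposition}
\label{prop:ext}
If $X,Y\in\cC$ and $X$ is graded-projective, then
\[
  \Ext_B^r(X,Y)\cong H^r\Hom^\bullet_\Lambda(X,Y)\qquad(r\geq1).
\]
\end{proposition}

\begin{proof}
Write $h^r(X)$ for the right-hand side. The complex
$\Hom^\bullet_\Lambda(F_{v,p},Y)=\Hom^\bullet_k(K_{v,p},\eps_vY)$ is acyclic
for $p<N_v$, and is zero in positive degrees for $p=N_v$. So $h^r$ vanishes on
projective $B$-modules for $r\geq1$.

Take an exact sequence $0\to\Omega\to P\to X\to0$ in $\cC$ with $P$
projective. It splits as a sequence of graded modules. Hence $\Omega$ is
graded-projective, and $\Hom^\bullet_\Lambda(-,Y)$ gives a short exact
sequence of complexes. Discarding their terms of negative degree and taking
cohomology, we obtain an exact sequence
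\[
  \Hom_\cC(P,Y)\longrightarrow\Hom_\cC(\Omega,Y)\longrightarrow h^1(X)
  \longrightarrow0
\]
and isomorphisms $h^r(\Omega)\cong h^{r+1}(X)$ for $r\geq1$. The exact
sequence settles the case $r=1$. The other cases follow by induction, since
also $\Ext^r_B(\Omega,Y)\cong\Ext^{r+1}_B(X,Y)$.
\end{proof}

\section{From presilting dg modules to pretilting modules}
\label{sec:transfer}

By a \emph{presilting family} over $\Lambda$ we mean pairwise non-isomorphic
dg modules $Z_1,\ldots,Z_m$, each graded-projective, indecomposable and not
contractible, such that
\[
  H^r\Hom^\bullet_\Lambda(Z_i,Z_j)=0
  \qquad\text{for all }i,j\text{ and all }r>0.
\]

\begin{theorem}
\label{thm:transfer}
Let $Z_1,\ldots,Z_m$ be a presilting family over a directed dg algebra
$\Lambda$ with $n$ vertices. Choose $c\geq1$ such that $\Lambda$ and all $Z_i$
lie in degrees $[-c,c]$, define $B$ as in Section~\ref{sec:dg}, and put
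\[
  Q=\bigoplus_{v=1}^n\ \bigoplus_{-N_v\leq p<N_v}F_{v,p},
  \qquad
  M=Q\oplus Z_1\oplus\cdots\oplus Z_m.
\]
Then $Q$ is a faithful projective $B$-module with $|Q|=n(B)-n$, and $M$ is
basic and pretilting. If $Z_1$ and $Z_2$ have the same underlying graded
module, then $Z_1\oplus Z_2$ has no tilting completion.
\end{theorem}

\begin{proof}
The indecomposable projectives missing from $Q$ are the $n$ modules
$F_{v,N_v}$, and $F_{v,N_v}$ embeds in $F_{v,N_v-1}$. So $B$ embeds in
$Q\oplus Q$, and $Q$ is faithful.

Each $Z_i$ lies in $\cC$, as $N_v\geq c$. The dg module $Q$ is contractible.
Hence no $Z_i$ is a summand of $Q$, and $M$ is basic. For $r>0$,
Proposition~\ref{prop:ext} gives $\Ext^r_B(Z_i,Z_j)=0$ and
$\Ext^r_B(Z_i,Q)=0$. Since $Q$ is projective and $B$ has finite global
dimension, $M$ is pretilting.

Let $T$ be a basic tilting $B$-module. As $B$ has finite global dimension,
$T$ is a silting object of $\Db(B\lmod)$: it has no self-extensions of
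positive degree and generates that category as a thick subcategory. The
classes of the indecomposable summands of a basic silting object form a basis
of the Grothendieck group \cite[Theorem~2.27]{AI}. Distinct indecomposable
summands of $T$ therefore have distinct dimension vectors. If $Z_1$ and $Z_2$
have the same underlying graded module, their dimension vectors agree by
Lemma~\ref{lem:equivalence}, so they cannot both occur in $T$.
\end{proof}

\section{The full-rank counterexample}
\label{sec:example}

It remains to find a large presilting family on a single graded module. Fix
$m\geq2$ and distinct scalars $\lambda_1,\ldots,\lambda_m\in k$. The indices
$i,j,l$ range over $1,\ldots,m$.

\subsection{Three-term complexes}

Let $R=k^m$ be the product algebra, with primitive idempotents
$b_1,\ldots,b_m$. Put
\[
  x=(\lambda_1,\ldots,\lambda_m)\in R,
  \qquad
  V=k1\oplus kx,
  \qquad
  a_i=x-\lambda_i1\in V.
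\]
Then $a_ib_i=0$, the ideal $a_iR$ is spanned by the $b_l$ with $l\neq i$, and
$a_i,a_j$ form a basis of $V$ for $i\neq j$. Consider the connected directed
algebra
\[
  A=\begin{pmatrix}k&V&R\\0&k&R\\0&0&k\end{pmatrix}\subseteq M_3(R),
\]
with diagonal idempotents $e_1,e_2,e_3$. Right multiplication defines
complexes
\[
  X_i=\bigl(Ae_1\xrightarrow{\ a_i\ }Ae_2\xrightarrow{\ b_i\ }Ae_3\bigr),
\]
which we place in degrees $-1,0,1$.

\begin{lemma}
\label{lem:complexes}
The complex $\Hom^\bullet_A(X_i,X_j)$ has one-dimensional total cohomology,
lying in degree $0$ if $i=j$ and in degree $2$ if $i\neq j$. Every chain map
$X_i\to X_j$ is a scalar if $i=j$, and is zero otherwise.
\end{lemma}

\begin{proof}
This complex is $k^3\xrightarrow{d^0}V\oplus R\xrightarrow{d^1}R$ in degrees
$0,1,2$, where
\[
  d^0(t_1,t_2,t_3)=(t_1a_j-t_2a_i,\ t_2b_j-t_3b_i),
  \qquad
  d^1(y,z)=yb_j+a_iz.
\]
The kernel of $d^0$ is $k(1,1,1)$ if $i=j$, and is zero otherwise. The image
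of $d^1$ is $kb_j+a_iR$, which is $R$ if $i=j$ and has codimension one
otherwise. In both cases the two ranks add up to $m+2=\dim_k(V\oplus R)$, so
there is no cohomology in degree one.
\end{proof}

\subsection{The gluing bimodule}

For a complex $\Psi$ of $A$-bimodules, put
\[
  H^r_{ij}(\Psi)=H^r\Hom^\bullet_A(X_i,\Psi\otimes_AX_j).
\]
Thus Lemma~\ref{lem:complexes} computes the spaces $H^r_{ij}(A)$.

\begin{lemma}
\label{lem:bimodule}
There are a complex $\Phi$ of $A$-bimodules in degrees $[-1,3]$ and chain maps
$\varphi_i\colon X_i\to\Phi\otimes_AX_i$, none of them null-homotopic, such
that for all $i,j$ the map
\[
  \partial^r\colon H^r_{ij}(A)\oplus H^r_{ij}(A)\longrightarrow H^r_{ij}(\Phi),
  \qquad
  (f,g)\longmapsto\varphi_jf-(1_\Phi\otimes g)\varphi_i,
\]
is surjective for $r=0$ and bijective for $r>0$.
\end{lemma}

\begin{proof}
Let $A^{\mathrm e}=A\otimes_kA^{\mathrm{op}}$, let $\cK$ be the homotopy
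category of complexes of $A^{\mathrm e}$-modules, and let $D=\Hom_k(-,k)$.
Write $X_j^*=\Hom^\bullet_A(X_j,A)$. Then $W_{ij}=X_i\otimes_kX_j^*$ is a
complex of projective bimodules in degrees $[-2,2]$. Since
$\Psi\otimes_AX_j\cong\Hom^\bullet_{A^{\mathrm{op}}}(X_j^*,\Psi)$, adjunction
gives
\[
  H^r_{ij}(\Psi)\cong\Hom_\cK(W_{ij},\Psi[r]).
\]
Let $I_l=D\Hom^\bullet_{A^{\mathrm e}}(W_{ll},A^{\mathrm e})$ be the image of
$W_{ll}$ under the Nakayama functor; it also lies in degrees $[-2,2]$. The
usual duality for this functor is an isomorphism, natural in $\Psi$,
\begin{equation}
\label{eq:duality}
  \Hom_\cK(\Psi,I_l)\cong D\Hom_\cK(W_{ll},\Psi)\cong DH^0_{ll}(\Psi).
\end{equation}
Taking $\Psi=W_{ij}[-r]$ and using
$X_j^*\otimes_AX_l\cong\Hom^\bullet_A(X_j,X_l)$, we find
\[
  H^r_{ij}(I_l)\cong DH^{-r}_{ll}(W_{ij})
  \cong DH^{-r}\bigl(\Hom^\bullet_A(X_l,X_i)\otimes_k
  \Hom^\bullet_A(X_j,X_l)\bigr).
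\]
By Lemma~\ref{lem:complexes} and the K\"unneth formula, the tensor product has
one-dimensional cohomology. It lies in degree $0$ if $i=j=l$, and in degree
$2$ or $4$ otherwise. Hence $I=\bigoplus_lI_l$ satisfies, for $r\geq-1$,
\begin{equation}
\label{eq:gap}
  H^r_{ij}(I)=
  \begin{cases}
    H^0_{ii}(I_i)\cong k&\text{if $i=j$ and $r=0$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}

Next consider the bimodule $A\otimes_kV\cong A\oplus A$. We have
$H^r_{ij}(A\otimes_kV)=H^r_{ij}(A)\otimes_kV$, and in particular
$H^0_{ll}(A\otimes_kV)=V$. Choose a linear form $\xi_l$ on $V$ with kernel
$ka_l$, and let $\theta_l\colon A\otimes_kV\to I_l$ be a chain map
corresponding to $\xi_l$ under \eqref{eq:duality}. By naturality, for
$w\colon W_{ll}\to A\otimes_kV$ the composite $\theta_lw$ corresponds to the
linear form on $\End_\cK(W_{ll})=k$ sending $1$ to $\xi_l(w)$. In other words,
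the map $V\to H^0_{ll}(I_l)\cong k$ induced by $\theta_l$ is $\xi_l$.

Put $\theta=(\theta_l)_l$ and $\Phi=\Cone(\theta)[-1]$. Then $\Phi$ lies in
degrees $[-1,3]$, and there is a triangle
\[
  \Phi\xrightarrow{\ \pi\ }A\otimes_kV\xrightarrow{\ \theta\ }I
  \longrightarrow\Phi[1]
\]
in $\cK$. By \eqref{eq:gap} and the preceding paragraph, $H^r_{ij}(\theta)$ is
surjective for all $r\geq-1$. The long exact sequence therefore shows that
\[
  \pi_*\colon H^r_{ij}(\Phi)\longrightarrow H^r_{ij}(A)\otimes_kV
\]
is injective for all $r\geq0$, and that for $i=j$ and $r=0$ its image is
spanned by $1_{X_i}\otimes a_i$. Choose a chain map $\varphi_i$ whose class is
sent to $1_{X_i}\otimes a_i$. Then
\[
  \pi_*\partial^r(f,g)=f\otimes a_j-g\otimes a_i.
\]

Let $r\geq0$. If $i\neq j$, then $\pi_*\partial^r$ is bijective because
$a_i,a_j$ form a basis of $V$. As $\pi_*$ is injective, $\partial^r$ is
bijective too. If $i=j$ and $r>0$, then $H^r_{ii}(A)=0$, so the source and the
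target of $\partial^r$ both vanish. Finally, $H^0_{ii}(\Phi)$ is spanned by
$\varphi_i=\partial^0(1,0)$.
\end{proof}

\subsection{The presilting family}

With $\Phi$ as in Lemma~\ref{lem:bimodule}, form the dg algebra
\[
  \Lambda=\begin{pmatrix}A&\Phi\\0&A\end{pmatrix},
  \qquad
  e'=\begin{pmatrix}1&0\\0&0\end{pmatrix},
  \qquad
  e''=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
It is directed with six vertices, those of the upper copy of $A$ coming first.
It is connected because $A$ is connected and $\Phi\neq0$. Put
$X_i'=\Lambda e'\otimes_AX_i$ and $X_i''=\Lambda e''\otimes_AX_i$. By
adjunction,
\begin{equation}
\label{eq:blocks}
\begin{gathered}
  \Hom^\bullet_\Lambda(X_i',X_j')=\Hom^\bullet_A(X_i,X_j)
  =\Hom^\bullet_\Lambda(X_i'',X_j''),\\
  \Hom^\bullet_\Lambda(X_i',X_j'')=\Hom^\bullet_A(X_i,\Phi\otimes_AX_j),
  \qquad
  \Hom^\bullet_\Lambda(X_i'',X_j')=0.
\end{gathered}
\end{equation}
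We may thus regard $\varphi_i$ as a morphism $X_i'\to X_i''$ and define
\[
  Z_i=\Cone(\varphi_i\colon X_i'\longrightarrow X_i'').
\]

\begin{proposition}
\label{prop:family}
The dg modules $Z_1,\ldots,Z_m$ form a presilting family over $\Lambda$. They
have the same underlying graded module, which lies in degrees $[-2,4]$.
\end{proposition}

\begin{proof}
As a graded module, $Z_i=X_i'[1]\oplus X_i''$ is a sum of shifts of the six
modules $\Lambda\eps_v$. It does not depend on $i$, since the terms of $X_i$
do not. The bound on degrees follows from those for $X_i$ and $\Phi$.

By \eqref{eq:blocks}, elements of $\Hom^\bullet_\Lambda(Z_i,Z_j)$ are
triangular $2\times2$ matrices. Those with zero diagonal form the subcomplex
$\Hom^\bullet_A(X_i,\Phi\otimes_AX_j)[-1]$, and the quotient is
$\Hom^\bullet_A(X_i,X_j)^{\oplus2}$. The differential of a diagonal matrix
with cocycle entries $f,g$ has the single off-diagonal entry
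$\pm\varphi_jf\pm(1_\Phi\otimes g)\varphi_i$. So, up to signs on the two
summands, the long exact sequence reads
\begin{multline*}
  H^{r-1}_{ij}(A)^{\oplus2}\xrightarrow{\ \partial^{r-1}\ }H^{r-1}_{ij}(\Phi)
  \longrightarrow H^r\Hom^\bullet_\Lambda(Z_i,Z_j)\\
  \longrightarrow H^r_{ij}(A)^{\oplus2}
  \xrightarrow{\ \partial^r\ }H^r_{ij}(\Phi).
\end{multline*}
For $r>0$, Lemma~\ref{lem:bimodule} says that $\partial^{r-1}$ is surjective
and $\partial^r$ is injective. Hence $H^r\Hom^\bullet_\Lambda(Z_i,Z_j)=0$.

The diagonal entries of a morphism $Z_i\to Z_j$ are chain maps
$f,g\colon X_i\to X_j$ with $\partial^0(f,g)=0$. If $i\neq j$, they vanish by
Lemma~\ref{lem:complexes}, so the morphism is not invertible. If $i=j$, they
are scalars, and they are equal because $\varphi_i$ is not null-homotopic.
Every endomorphism of $Z_i$ is therefore a scalar plus a map of square zero,
and $Z_i$ is indecomposable. Lastly, the identity of $Z_i$ has nonzero image
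$(1,1)$ in $H^0_{ii}(A)^{\oplus2}$, so $Z_i$ is not contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Apply Theorem~\ref{thm:transfer} to the family in
Proposition~\ref{prop:family}, with $n=6$ and $c=4$. By
Lemma~\ref{lem:equivalence}, the algebra $B$ is connected and directed,
$n(B)=4\cdot6\cdot7+6=174$, and all $Z_i$ have the same dimension vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\C$ and $m=6$ in Theorem~\ref{thm:family}, and let
$M=Q\oplus Z_1\oplus\cdots\oplus Z_6$. The connected algebra $B$ is directed,
hence basic and quasi-hereditary. The module $M$ is basic and pretilting, with
$|M|=(n(B)-6)+6=n(B)$. It is faithful because it contains $Q$, and it has no
tilting completion because its summand $Z_1\oplus Z_2$ has none.
\end{proof}

\section{Consequences for other ranks and for faithfulness}
\label{sec:consequences}

The number of simple modules in Theorem~\ref{thm:family} does not depend on
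$m$, so the remaining examples need no further construction.

\begin{proof}[Proof of Corollary~\ref{cor:ranks}]
The faithful basic pretilting module $Q\oplus Z_1\oplus\cdots\oplus Z_m$ has
$168+m$ indecomposable summands and no tilting completion. Taking $m=5$ gives
(1), and taking $m$ large gives (3).

For (2), take $m=174$ and $T=Z_1\oplus\cdots\oplus Z_{174}$. This is a
full-rank pretilting module with no completion. We have $N_1=24$, while $T$
lies in degrees $[-2,4]$. So $\Hom_\cC(F_{1,24},T)=0$ by \eqref{eq:represent},
and a nonzero idempotent of $B$ annihilates $T$.
\end{proof}

\begin{remark}
Enomoto \cite{Enomoto} conjectured that a self-orthogonal module of full rank
is both Wakamatsu tilting and maximal self-orthogonal. Chang and Tang
disproved the first assertion, and Corollary~\ref{cor:ranks}(2) does so again,
since Wakamatsu tilting modules are faithful. Theorem~\ref{thm:family} with
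$m=7$ shows that the second assertion also fails over directed algebras.
Self-orthogonal modules with more summands than there are simple modules arise
as well from the counterexample to Tachikawa's second conjecture in
\cite{OpenAI}, on adding the regular module. Those modules have infinite
projective dimension.
\end{remark}

\begin{remark}
We have not tried to minimize the number $174$. The algebra $B$ depends on
$m$, so Corollary~\ref{cor:ranks}(3) does not say that the number of summands
is unbounded over one fixed algebra.
\end{remark}

\section*{Statement on AI usage}

This paper, including its proofs, was produced by an AI system. No argument in
it depends on a machine calculation.

\end{document}
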